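\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}
\newtheorem{fact}[lem]{Fact}

\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{lem}

\begin{document}

\title{An explicit cycle for Tor over fiber products}
\author{Claude}
\date{Autonomous unpublished manuscript}


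\begin{abstract}
Let $R=S\times_kT$ be a non-trivial fiber product of local rings. Nasseh and
Sather-Wagstaff proved that if two consecutive modules $\Tor^R_i(M,N)$ vanish
in degrees at least $5$, then one of the finitely generated modules $M$, $N$
has projective dimension at most $1$, and that one vanishing forces $M$ or $N$
to be free when $S$ or $T$ has depth $0$. We prove both statements in about a
page, by writing down a cycle that is not a boundary. The only tools are
Nakayama's Lemma and dimension-shifting. An example shows that the bounds given
by this argument are optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We fix commutative noetherian local rings $(S,\m_S,k)$ and $(T,\m_T,k)$,
neither of them a field, and we write
$$R:=S\times_kT=\{(s,t)\in S\times T\mid
\text{$s$ and $t$ have the same image in $k$}\}$$
for their fiber product. This is a noetherian local ring with residue field
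$k$. Viewing $\m_S$ and $\m_T$ as non-zero ideals of $R$, one can write its
maximal ideal as
$$\m_R=\m_S\oplus\m_T,\qquad\text{so that}\qquad \m_S\m_T=0.$$

Nasseh and Sather-Wagstaff~\cite[Theorem~1.1]{NS} showed that the vanishing of
Tor over $R$ is very restrictive, whatever the rings $S$ and $T$ may be. Our
purpose is to give a simpler proof of their theorem, which we state next.
Part~\eqref{main-b} appears in~\cite{NS} with $i\geq 5$; the range $i\geq 4$
costs nothing extra here. See Theorems~\ref{thm:depth0} and~\ref{thm:general}.

\begin{thm}\label{thm:main}
The following hold for all finitely generated $R$-modules $M$, $N$.
\begin{enumerate}[\rm(a)]
\item\label{main-a}
Suppose that $S$ or $T$ has depth $0$. If $\Tor^R_i(M,N)=0$ for some
$i\geq 5$, then one of $M$, $N$ is $R$-free.
\item\label{main-b}
If $\Tor^R_i(M,N)=0=\Tor^R_{i+1}(M,N)$ for some $i\geq 4$, then one of $M$, $N$
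has projective dimension at most $1$ over $R$.
\end{enumerate}
\end{thm}

The proof in~\cite{NS} combines the splitting of second syzygies found by Dress
and Kr\"amer~\cite{DK} with eight formulas for $\Tor^R_1$, which are extracted
from Moore's resolutions~\cite{Moore}. Freitas, Jorge P\'erez, Wiegand, and
Wiegand~\cite[Theorem~1.18]{FJWW} build on these formulas to treat two
vanishings of opposite parity in degrees at least $5$. A second proof is due to
Nasseh and Takahashi~\cite[Theorem~3.6 and Corollary~6.2]{NT}, who use a case
analysis to show that $\m_R$ is a summand of
$\Omega^3M\oplus\Omega^4M\oplus\Omega^5M$ whenever $\pd_R(M)\geq 2$. The
shortest route that we know in the literature goes through
Takahashi's refinement~\cite[Theorem~2.9(1)]{Tak}, which removes $\Omega^5M$ by
means of Auslander transposes; it also yields the range $i\geq4$ in
part~\eqref{main-b}. Each of these arguments compares syzygies over $R$ with
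syzygies over $S$ and $T$. Each of them then passes from finite projective
dimension to the stated conclusions with the Auslander-Buchsbaum formula and
the equality $\depth(R)=\min\{\depth(S),\depth(T),1\}$, which comes from work of
Lescot~\cite{Lescot}.

The proof in Section~\ref{sec:tor} involves no change of rings and neither of
these two formulas. It keeps only the splitting of Dress and Kr\"amer, whose
short proof we include, and adds one observation. Let $(F,\partial)$ be a
minimal free resolution of $M$. If the boundary of a basis element $e$ lies in
$\m_SF$, and if a minimal generator $y$ of a module $Y$ is killed by $\m_S$,
then $e\otimes y$ is a cycle in $F\otimes_RY$, and minimality prevents it from
being a boundary. Section~\ref{sec:tor} ends with an example showing that
neither bound in Theorem~\ref{thm:main} can be lowered.

In the short Section~\ref{sec:ext}, which is not needed for
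Theorem~\ref{thm:main}, the same element $e$ is used to recover the
Auslander-Reiten property of $R$ from~\cite[Theorem~1.2]{NS}.

\section{Tor-Vanishing}\label{sec:tor}

This section contains the whole proof of Theorem~\ref{thm:main}. From now on,
$M$ and $N$ are finitely generated $R$-modules. Let $(F,\partial)$ be a minimal
free resolution of $M$. For $n\geq 1$ set
$\Omega^nM:=\im(\partial_n)\subseteq\m_RF_{n-1}$, and for $n\geq 2$ set
$$M_n^S:=\Ker(\partial_{n-1})\cap\m_SF_{n-1}
\qquad\qquad
M_n^T:=\Ker(\partial_{n-1})\cap\m_TF_{n-1}.$$
Since $\m_S\m_T=0$, we have $\m_TM_n^S=0=\m_SM_n^T$. The modules $\Omega^nN$,
$N_n^S$, $N_n^T$ are defined in the same way from a minimal free resolution of
$N$. Every statement below remains true when $S$ and $T$ are interchanged.

\begin{fact}[{\cite[Bemerkung~3]{DK}}]\label{fact:split}
For each $n\geq 2$ one has $\Omega^nM=M_n^S\oplus M_n^T$.

Indeed, write $z\in\Omega^nM\subseteq\m_SF_{n-1}\oplus\m_TF_{n-1}$ as
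$z=z'+z''$ accordingly. Then $\partial z'=-\partial z''$ lies in
$\m_SF_{n-2}\cap\m_TF_{n-2}=0$, so $z'\in M_n^S$ and $z''\in M_n^T$. The
reverse containment holds because $\Ker(\partial_{n-1})=\Omega^nM$.
\end{fact}

Both halves of Theorem~\ref{thm:main} come from the following lemma.

\begin{lem}\label{lem:key}
Let $p,q\geq 2$, and suppose that $M_p^S\neq 0$.
\begin{enumerate}[\rm(a)]
\item\label{key-a}
One has $M_{p+1}^T\neq 0$.
\item\label{key-b}
If $N_q^T\neq 0$, then $\Tor^R_{p+q}(M,N)\neq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
As $M_p^S$ is a non-zero summand of $\Omega^pM$, Nakayama's Lemma provides an
element of $M_p^S$ outside $\m_R\Omega^pM$. Write it as $\partial e$ with
$e\in F_p$. Then
$$e\notin\m_RF_p\qquad\text{and}\qquad\partial e\in\m_SF_{p-1}.$$

\eqref{key-a}
We have $\partial(\m_Te)\subseteq\m_T\m_SF_{p-1}=0$, so
$\m_Te\subseteq M_{p+1}^T$. And $\m_Te\neq0$ because one coordinate of $e$ is a
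unit.

\eqref{key-b}
Set $Y:=\Omega^qN$ and, as above, choose $y\in N_q^T$ outside $\m_RY$. Consider
the element $e\otimes y$ of the complex $F\otimes_RY$. It is a cycle, since
$\partial e\in\m_SF_{p-1}$ and $\m_Sy=0$. Its image in
$(F_p/\m_RF_p)\otimes_k(Y/\m_RY)$ is non-zero, whereas every boundary has image
zero by the minimality of $F$. Hence
$$\Tor^R_{p+q}(M,N)\cong\Tor^R_p(M,Y)=\HH_p(F\otimes_RY)\neq 0.\qedhere$$
\end{proof}

Here is Theorem~\ref{thm:main}\eqref{main-a}, in contrapositive form.

\begin{thm}\label{thm:depth0}
Suppose that $S$ or $T$ has depth $0$. If neither $M$ nor $N$ is $R$-free, then
$\Tor^R_i(M,N)\neq 0$ for every $i\geq 5$.
\end{thm}

\begin{proof}
Say $\depth(S)=0$. Since $S$ is not a field, there is a non-zero element
$s\in\m_S$ with $s\m_S=0$, hence with $s\m_R=0$. If $n\geq 2$ and
$F_{n-1}\neq 0$, then minimality gives $0\neq sF_{n-1}\subseteq M_n^S$, and so
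$F_n\neq 0$. As $M$ is not free, we have $F_1\neq 0$. By induction,
$M_n^S\neq 0$ for all $n\geq 2$, and the same holds for $N$.

For $i\geq 5$ we therefore have $N_{i-3}^S\neq 0$, so $N_{i-2}^T\neq 0$ by
Lemma~\ref{lem:key}\eqref{key-a}. Now apply Lemma~\ref{lem:key}\eqref{key-b}
with $p=2$ and $q=i-2$.
\end{proof}

Any two consecutive integers have opposite parity, so the next result implies
Theorem~\ref{thm:main}\eqref{main-b}.

\begin{thm}\label{thm:general}
If $\pd_R(M)\geq 2$ and $\pd_R(N)\geq 2$, then $\Tor^R_i(M,N)\neq 0$ either for
every even $i\geq 4$ or for every odd $i\geq 5$.
\end{thm}

\begin{proof}
We have $\Omega^2M\neq 0\neq\Omega^2N$. By Fact~\ref{fact:split} and symmetry,
we may assume that $M_2^S\neq 0$; also $N_2^T\neq 0$ or $N_2^S\neq 0$. Apply
Lemma~\ref{lem:key}\eqref{key-a} to $N$ repeatedly, interchanging $S$ and $T$
at each step. This gives $N_q^T\neq 0$ for every even $q\geq 2$ in the first
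case, and for every odd $q\geq 3$ in the second. Now apply
Lemma~\ref{lem:key}\eqref{key-b} with $p=2$.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete. We record its debts to earlier
work, and two by-products.

\begin{disc}\label{disc:credit}
Lemma~\ref{lem:key}\eqref{key-a} is a weak form of~\cite[Lemma~3.2]{NT}, which
computes the first $R$-syzygy of an $S$-module; the resulting alternation
between $S$ and $T$ is exploited in~\cite{FJWW,NT,Tak}. The cycle in
Lemma~\ref{lem:key}\eqref{key-b} replaces the computations behind the
non-vanishing results~\cite[Lemma~2.4]{NS} and~\cite[Theorem~1.7]{FJWW}. Socles
also enter the depth $0$ case in~\cite[Lemma~2.5]{NS},
\cite[Proposition~3.5]{NT}, and~\cite[Corollary~2.8]{Tak}.
\end{disc}

\begin{disc}\label{disc:byproducts}
By Fact~\ref{fact:split} and Lemma~\ref{lem:key}\eqref{key-a}, if
$\Omega^2M\neq 0$, then $\Omega^nM\neq0$ for all $n\geq 2$. In other words,
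$\pd_R(M)<\infty$ forces $\pd_R(M)\leq 1$.

If $S$ and $T$ both have depth $0$, then Theorem~\ref{thm:depth0} holds for
$i=4$ as well, because its proof gives $M_2^S\neq 0\neq N_2^T$. (This can also
be deduced from~\cite[Corollary~2.8]{Tak}.)
\end{disc}

It is asked in~\cite[Question~2.14]{NS} whether $\Tor^R_4(M,N)=0$ forces $M$ or
$N$ to have finite projective dimension. A negative answer, with $S$ and $T$
discrete valuation rings, is given in~\cite[Example~1.14]{FJWW}. The following
variant of~\cite[Example~2.9]{NS} shows that the answer remains negative when
$\depth(S)=0$, and that both bounds in Theorem~\ref{thm:main} are optimal.

\begin{ex}\label{ex:sharp}
Take $S:=k[U,V]/(U^2,V^2)$ and $T:=k[\![W]\!]$, and let $u,v,w\in R$ be the
elements given by the variables. Put $M:=R/(u+w)R$ and $N:=R/(v+w)R$. One has
$\ann_R(u)=(u,w)R$ and $\ann_R(w)=\m_S$. Intersecting these ideals gives
$\ann_R(u+w)=uR$, and similarly $\ann_R(v+w)=vR$. Thus
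$$\Omega^1M\cong R/uR\qquad\quad
\Omega^2M\cong uR\cong R/(u,w)R\qquad\quad
\Omega^1N\cong R/vR.$$
The modules $\Omega^2M$ and $\Omega^2N\cong vR$ are non-zero, so $M$ and $N$
have infinite projective dimension by Remark~\ref{disc:byproducts}. On the
other hand, $uR=ku\oplus kuv$ and $vR=kv\oplus kuv$, and $wR=\m_T$. So the
standard isomorphism $\Tor^R_1(R/I,R/J)\cong(I\cap J)/IJ$ yields
\begin{align*}
\Tor^R_3(M,N)&\cong\Tor^R_1(\Omega^1M,\Omega^1N)\cong(uR\cap vR)/uvR=0\\
\Tor^R_4(M,N)&\cong\Tor^R_1(\Omega^2M,\Omega^1N)\cong((u,w)R\cap vR)/uvR=0.
\end{align*}
Hence part~\eqref{main-a} of Theorem~\ref{thm:main} fails for $i=4$, and
part~\eqref{main-b} fails for $i=3$.
\end{ex}

\section{Ext-Vanishing}\label{sec:ext}

The element $e$ from the proof of Lemma~\ref{lem:key} also gives a quick proof
of the theorem of Takahashi quoted in the introduction.

\begin{prop}[{\cite[Theorem~2.9(1)]{Tak}}]\label{prop:summand}
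If $\pd_R(M)\geq 2$, then $\m_R$ is isomorphic to a direct summand of
$\Omega^3M\oplus\Omega^4M$.
\end{prop}

\begin{proof}
Say $M_2^S\neq 0$, and choose $e\in F_2$ as in the proof of
Lemma~\ref{lem:key}. Since $e$ is part of a basis of $F_2$, the module
$\m_Te\cong\m_T$ is a summand of $\m_RF_2$. It is therefore a summand of the
intermediate module $\Omega^3M$. As $M_3^T\neq 0$, the same reasoning shows
that $\m_S$ is isomorphic to a summand of $\Omega^4M$.
\end{proof}

From here one reaches the Auslander-Reiten property along the lines
of~\cite[Section~6]{NT}. We use two standard facts about a finitely generated
module $L$ over a local ring $(A,\m_A,k)$. First, if $\Ext^i_A(k,L)=0$ for
$i\gg0$, then $\id_A(L)<\infty$. Second, if $\id_A(A)$ and $\id_A(L)$ are
finite, then so is $\pd_A(L)$. See~\cite[Section~3.1]{BH}.

\begin{thm}[{\cite[Theorem~1.2]{NS}}]\label{thm:AR}
If $\Ext^i_R(M,M\oplus R)=0$ for every $i\geq 1$, then $M$ is $R$-free.
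\end{thm}

\begin{proof}
Suppose that $\pd_R(M)\geq 2$. Proposition~\ref{prop:summand} and
dimension-shifting give $\Ext^i_R(k,M\oplus R)=0$ for $i\gg0$. So $M$ and $R$
have finite injective dimension, whence $\pd_R(M)<\infty$. This contradicts
Remark~\ref{disc:byproducts}. Thus there is an exact sequence
$0\to F_1\to F_0\to M\to 0$, and it splits because $\Ext^1_R(M,R)=0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised ed., Cambridge
Studies in Advanced Mathematics, vol.~39, Cambridge University Press,
Cambridge, 1998.

\bibitem{DK}
A.~Dress and H.~Kr\"amer, \emph{Bettireihen von Faserprodukten lokaler Ringe},
Math. Ann. \textbf{215} (1975), 79--82.

\bibitem{FJWW}
T.~H. Freitas, V.~H. Jorge P\'erez, R.~Wiegand, and S.~Wiegand,
\emph{Vanishing of Tor over fiber products}, Proc. Amer. Math. Soc.
\textbf{149} (2021); numbering as in arXiv:1905.09697.

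\bibitem{Lescot}
J.~Lescot, \emph{La s\'erie de Bass d'un produit fibr\'e d'anneaux locaux},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{293} (1981), 569--571.

\bibitem{Moore}
W.~F. Moore, \emph{Cohomology over fiber products of local rings}, J. Algebra
\textbf{321} (2009), 758--773.

\bibitem{NS}
S.~Nasseh and S.~Sather-Wagstaff, \emph{Vanishing of Ext and Tor over fiber
products}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4661--4674; numbering as
in arXiv:1603.05711.

\bibitem{NT}
S.~Nasseh and R.~Takahashi, \emph{Local rings with quasi-decomposable maximal
ideal}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020), 305--322;
numbering as in arXiv:1704.00719.

\bibitem{Tak}
R.~Takahashi, \emph{Uniformly dominant local rings and Orlov spectra of
singularity categories}, arXiv:2412.00669.

\end{thebibliography}

\end{document}
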